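\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\vt}{\vartheta}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bf On the factorised eigenvalue of the supersymmetric eight-vertex model on a strip: inhomogeneities and general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inhomogeneous eight-vertex model on a strip is studied at the crossing parameter $\eta=\pi/3$, with two arbitrary integrable $K$-matrices. All pairs of $K$-matrices for which the transfer matrix has the eigenvalue $\tr(K^+K^-)\prod_j(a+b)(u+u_j)\,(a+b)(u-u_j)$ at every size are determined. They form explicit three-parameter families. One point of these families gives a conjecture of Hagendorf and Li\'enardy. The generic multiplicity of the eigenvalue is computed, and under a positivity condition it is shown to be the largest eigenvalue. The members that give a Hermitian XYZ Hamiltonian form two one-parameter families. For each of them, it is decided whether the resulting exact energy is the ground-state energy.
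\end{abstract}

\section{Introduction}

The eight-vertex model is called supersymmetric if its weights satisfy
\begin{equation}\label{susy}
(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab).
\end{equation}
Its periodic transfer matrix of odd size $L$ then has the eigenvalue $(a+b)^L$, as predicted by Stroganov \cite{Str} and proved by Hagendorf and Li\'enardy \cite{HL1}. In \cite{HL}, the same authors treated the homogeneous model on a strip. For one special pair of $K$-matrices and its images under spin rotations, they used supersymmetry to obtain the non-degenerate eigenvalue $(a+b)^{2L}\tr(K^+K^-)$. They conjectured that it extends to the inhomogeneous model \cite[Conjecture 5.1]{HL}. This conjecture appears in a recent list of open problems \cite{OPB}, and we know of no published proof. In this article, we prove it and find all integrable boundary conditions with the same property.

\paragraph{The model.} Let $\vt_j(u)=\vt_j(u,p)$ be the Jacobi theta functions \cite{WW} with nome $p=e^{\ii\pi\tau}$, $\operatorname{Im}\tau>0$. We set
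\[
(\theta_0,\theta_1,\theta_2,\theta_3)=(\vt_1,\vt_4,\vt_3,\vt_2),\qquad k_\alpha(u)=\frac{\vt_1(2u)}{2\theta_\alpha(u)}.
\]
The functions $k_\alpha$ are entire. With $\sigma^0=1$ and the Pauli matrices $\sigma^1,\sigma^2,\sigma^3$, we define
\begin{equation}\label{RK}
R(u)=\sum_{\alpha=0}^3k_\alpha(\eta)\theta_\alpha(u+\eta)\,\sigma^\alpha\otimes\sigma^\alpha,\qquad
K^\pm(u)=\sum_{\alpha=0}^3\mu^\pm_\alpha k_\alpha(u)\,\sigma^\alpha,
\end{equation}
where $\mu^\pm\in\mathbb C^4\setminus\{0\}$. Up to scalar factors, these are the $R$-matrix of \cite{HL} and two independent copies of the general solution of the reflection equation \cite{IK}. The transfer matrix acts on $V^L=(\mathbb C^2)^{\otimes L}$ and is given by
\begin{equation}\label{T}
\begin{split}
\T(u)&=\T(u|u_1,\dots,u_L)=\tr_0\bigl(K_0^+(u+2\eta)\,\K_0(u)\bigr),\\
\K_0(u)&=R_{0L}(u+u_L)\cdots R_{01}(u+u_1)\,K_0^-(u)\,R_{01}(u-u_1)\cdots R_{0L}(u-u_L).
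\end{split}
\end{equation}
The matrices $\T(u)$ commute for different $u$ \cite{Skl}, so they are triangular in a common basis. The $2^L$ diagonal entries are entire functions of $u$. We call them the eigenvalues of $\T$, and the number of times that one occurs its multiplicity. Each has an eigenvector that is independent of $u$.

Except in Section \ref{sec:TM}, we take $\eta=\pi/3$. Then \eqref{susy} holds, and $a(u)+b(u)$ equals $r(u)=\vt_1(u+\eta)$. We define
\begin{equation}\label{Lambda}
\Lambda_0(u)=\tr\bigl(K^+(u+2\eta)K^-(u)\bigr),\qquad \Lambda_L(u)=\Lambda_0(u)\prod_{j=1}^Lr(u+u_j)r(u-u_j).
\end{equation}

\paragraph{The transfer-matrix eigenvalue.} Our first result is a classification.

\begin{theorem}\label{thm1}
The following statements on $(\mu^+,\mu^-)$ are equivalent.
\begin{enumerate}
\item[(i)] For all $L\geqslant1$ and all $u_1,\dots,u_L\in\mathbb C$, $\Lambda_L$ is an eigenvalue of $\T$.
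\item[(ii)] For some $L\geqslant3$, the homogeneous transfer matrix $\T(u|0,\dots,0)$ has an eigenvalue of the form $\lambda(u)r(u)^{2L}$ with $\lambda$ entire.
\item[(iii)] For all $u$, we have $\Lambda_0(u)\Lambda_0(-u)=\det K^+(u)\det K^-(u)$.
\item[(iv)] There are $\beta_1,\beta_2,\beta_3\in\mathbb C$ and a partition of the six numbers $\eta\pm\beta_l$ into two triples $\Gamma^+,\Gamma^-$ such that
\begin{equation}\label{param}
\mu_\alpha^\pm=\rho^\pm\epsilon_\alpha\prod_{\gamma\in\Gamma^\pm}\theta_\alpha(\gamma),\qquad\alpha=0,\dots,3,
\end{equation}
where $\rho^\pm\neq0$, $\epsilon_0,\epsilon_1,\epsilon_3\in\{1,-1\}$ and $\epsilon_2\in\{\ii,-\ii\}$.
\end{enumerate}
If they hold, then $\Lambda_0(u)=\rho^+\rho^-\prod_{l=1}^3\vt_1(\beta_l+u+\eta)\vt_1(\beta_l-u-\eta)$.
\end{theorem}

We call such pairs $(\mu^+,\mu^-)$ \textit{admissible}. The pair of \cite{HL} corresponds to $\beta_1=0$ and $\beta_2=\beta_3=\eta+(\pi+\pi\tau)/2$. Hence, their conjecture holds (Corollary \ref{cor:conj}).

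\begin{theorem}\label{thm2}
For every admissible pair and generic $u_1,\dots,u_L$, the eigenvalue $\Lambda_L$ is non-degenerate, unless $L$ is odd and $\Lambda_0$ is an even function. In that case, its multiplicity is two.
\end{theorem}

The exception occurs, for instance, if $\beta_l=\beta+l\eta$.

\begin{theorem}\label{thm3}
Let $0<p<1$, let $(\mu^+,\mu^-)$ be admissible, and let $u,u_1,\dots,u_L$ be real with $0<u\pm u_j<\pi/3$. Suppose that $K^-(w)$ and $K^+(w+2\eta)$ have positive entries for all $w$ in the closed interval with endpoints $u$ and $\pi/6$. Then $\Lambda_L(u)$ is the largest eigenvalue of $\T(u)$. It is non-degenerate and has a positive eigenvector.
\end{theorem}

For symmetric $K$-matrices, positivity at $w=u$ alone suffices (Corollary \ref{cor:sym}).

\paragraph{The spin chain.} Let $0<p<1$ and $\mu_0^\pm=1$. The homogeneous transfer matrix commutes with
\begin{equation}\label{H}
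H=-\frac12\sum_{j=1}^{L-1}\sum_{\alpha=1}^3J_\alpha\sigma_j^\alpha\sigma_{j+1}^\alpha+\sum_{\alpha=1}^3\bigl(h_\alpha^-\sigma_1^\alpha+h_\alpha^+\sigma_L^\alpha\bigr),\qquad h_\alpha^\pm=-\frac{J_\alpha\vt_1(2\eta)}{2\theta_\alpha(2\eta)}\mu_\alpha^\pm.
\end{equation}
Here, $(J_1,J_2,J_3)=(1+\zeta,1-\zeta,(\zeta^2-1)/2)$, and $\zeta=cd/ab$ runs through $(0,1)$ as $p$ does. With $C_j=\vt_j(0)\vt_j(\eta)$, we introduce two families:
\begin{align}
\mu^\pm&=\left(1,\ \frac{C_2}{C_3}\frac{\vt_4(\eta\pm\beta)}{\vt_1(\eta\pm\beta)},\ 0,\ \frac{C_4}{C_3}\frac{\vt_2(\eta\pm\beta)}{\vt_1(\eta\pm\beta)}\right),\qquad \beta\not\equiv\pm\frac\pi3\bmod\pi,\tag{A}\label{A}\\
\mu^\pm&=\left(1,\ \frac{C_3}{C_2}\frac{\vt_1(\eta\pm\beta)}{\vt_4(\eta\pm\beta)},\ \pm\frac{C_4}{C_2}\frac{\vt_2(\eta\pm\beta)}{\vt_4(\eta\pm\beta)},\ 0\right).\tag{B}\label{B}
\end{align}

\begin{theorem}\label{thm4}
For every admissible pair with $\mu_0^\pm=1$ and each $L\geqslant1$, the Hamiltonian \eqref{H} has the eigenvalue
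\begin{equation}\label{E0}
E_0=-\frac{L(3+\zeta^2)}4-2\sum_{\alpha=1}^3\frac{h_\alpha^+h_\alpha^-}{J_\alpha}.
\end{equation}
Up to sign changes $(\mu_\alpha^+,\mu_\alpha^-)\to(-\mu_\alpha^+,-\mu_\alpha^-)$, $\alpha=1,2,3$, the admissible pairs with real boundary fields are exactly \eqref{A} and \eqref{B} with real $\beta$. For each $L\geqslant1$, $E_0$ is the non-degenerate ground-state eigenvalue in case \eqref{A} with $|\beta|<\pi/3$, and in case \eqref{B} for all real $\beta$. In case \eqref{A} with $\pi/3<\beta<2\pi/3$, it is not the ground-state eigenvalue.
\end{theorem}

A shift of $\beta$ by $\pi$ amounts to sign changes, so this list covers all real fields. The ground state found in \cite[Theorem 1.1]{HL} is case \eqref{A} with $\beta=0$.

\paragraph{Earlier work.} Our proofs do not use supersymmetry. They start from the known functional relations of the open chain \cite{CYSW,FN,NT}. Separation of variables turns these relations into a system of quadratic equations that characterises the spectrum \cite{FN,MN,NT}. The closest statement is \cite[Theorem 3.1]{NT}, which assumes that no non-zero multiple of $\eta$ is a period. This excludes $\eta=\pi/3$, and Theorem \ref{thm2} shows that its conclusion of a simple spectrum can fail there. We therefore prove a version with multiplicities that holds at this point. That a simple product solves the periodic functional relations at $\eta=\pi/3$ was observed by Baxter \cite{Bax} and by Razumov and Stroganov \cite{RS}. The reduction in size that we use for Theorems \ref{thm2} and \ref{thm3} follows the periodic one of \cite{ZJ}.

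Special cases are known for the six-vertex model. For a one-parameter family of diagonal $K$-matrices, the inhomogeneous eigenvalue was established in \cite{HL3}, which settled a conjecture of \cite{NRG} on the XXZ chain. The stochastic Temperley-Lieb chains also have energies without finite-size corrections \cite{GNPR}.

This article is organised as follows. Section \ref{sec:TM} describes the spectrum of $\T$. In Section \ref{sec:EV}, we prove Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{sec:PF}, and Theorem \ref{thm4} in Section \ref{sec:GS}. Section \ref{sec:concl} lists what remains open.

\section{The transfer matrix}\label{sec:TM}

In this section, $\eta$ is arbitrary. We derive the functional relations in our normalisation and then count their solutions.

\subsection{Local relations}

\paragraph{Notation.} The half-periods $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,\pi\tau/2,(\pi+\pi\tau)/2,\pi/2)$ satisfy $\theta_\alpha(\omega_\alpha)=0$. We write $z\sim z'$ if $z\equiv\pm z'$ modulo $\pi\mathbb Z+\pi\tau\mathbb Z$, and call such points equivalent. We set
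\[
\psi(x,y)=\vt_1(x+y)\vt_1(x-y),\qquad \phi(u)=\prod_{j=1}^L\psi(u,u_j),\qquad D^\pm(u)=\det K^\pm(u).
\]
Let $\Theta_n$ be the space of even entire functions with $f(v+\pi)=f(v)$ and $f(v+\pi\tau)=(pe^{2\ii v})^{-2n}f(v)$. It has dimension $n+1$, and its elements are the multiples of the products $\prod_{l=1}^n\psi(\gamma_l,v)$. In particular, an element is determined by its values at $n+1$ inequivalent points. We have $\phi\in\Theta_L$ and $D^\pm\in\Theta_3$.

For a $2\times2$ matrix $X$, let $\bar X=\sigma^2X^t\sigma^2$. This operation reverses products and changes the signs of $\sigma^1,\sigma^2,\sigma^3$. On a tensor product, we apply it to the auxiliary space only. The singlet $|s\rangle=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$ obeys $X_2|s\rangle=\bar X_1|s\rangle$. We denote by $P$ the permutation operator and set $\check R=PR$.

\paragraph{Identities.} Besides the Yang-Baxter equation, we use the standard relations
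\begin{equation}\label{Rprop}
\begin{gathered}
R(0)=\vt_1(2\eta)P,\qquad R(-2\eta)=-\vt_1(2\eta)|s\rangle\langle s|,\qquad R(-u-2\eta)=-\bar R(u),\\
R(u)R(-u)=\xi(u),\qquad\text{where}\quad \xi(u)=\psi(2\eta,u).
\end{gathered}
\end{equation}
For $K=K^\pm$, we have $K(-u)=\bar K(u)$, so that $K(u)K(-u)=\det K(u)$. Moreover,
\begin{equation}\label{per}
R_{01}(u+2\omega_\alpha)=\frac{r(u+2\omega_\alpha)}{r(u)}\sigma_0^\alpha R_{01}(u)\sigma_0^\alpha,\qquad
K(u+2\omega_\alpha)=\frac{k_0(u+2\omega_\alpha)}{k_0(u)}\sigma^\alpha K(u)\sigma^\alpha.
\end{equation}
Finally, $\check R(2u)=\sum_\alpha k_\alpha(u)\theta_\alpha(u+2\eta)\sigma^\alpha\otimes\sigma^\alpha$. Indeed, the two sides are theta functions of degree four with the same multipliers, and by \eqref{per} they agree at the four half-periods. For generic $\eta$, this forces equality. It follows that
\begin{equation}\label{trace}
\tr_0\bigl(K_0(u+2\eta)\check R_{01}(2u)\bigr)=\vt_1(2u+4\eta)K_1(u).
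\end{equation}

\subsection{Functional relations}

\begin{proposition}\label{prop:fr}
The transfer matrix has the following properties.
\begin{enumerate}
\item[(a)] The entries of $\T(v-\eta)$ belong to $\Theta_{L+3}$.
\item[(b)] $\T(\omega_\alpha)$ is a scalar $t_\alpha$. For $\eta=\pi/3$, we have $t_\alpha=\Lambda_L(\omega_\alpha)$.
\item[(c)] $\T(u_j)\T(-u_j)$ is a scalar $q_j$. For $\eta=\pi/3$, we have $q_j=\Delta(u_j)$, where
\[
\Delta(u)=D^+(u)D^-(u)\phi(u+\eta)\phi(u-\eta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The quasi-periodicity follows from \eqref{per}. For the parity, we introduce a second auxiliary space $0'$ and claim that
\begin{equation}\label{cross}
\tr_{0'}\bigl(\check R_{00'}(2u)\,\bar\K_{0'}(-u-2\eta)\bigr)=\vt_1(2u+4\eta)\K_0(u).
\end{equation}
For $L=0$, this is \eqref{trace}. For $L\geqslant1$, let $\K'$ denote the operator $\K$ on the first $L-1$ sites. By \eqref{Rprop} and the cyclicity of the trace, the left-hand side equals
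\[
\tr_{0'}\bigl(R_{0'L}(u-u_L)\check R_{00'}(2u)R_{0'L}(u+u_L)\,\bar\K'_{0'}(-u-2\eta)\bigr).
\]
The Yang-Baxter equation turns the first three factors into $R_{0L}(u+u_L)\check R_{00'}(2u)R_{0L}(u-u_L)$, and \eqref{cross} follows by induction. We multiply \eqref{cross} by $K_0^+(u+2\eta)$, take the trace and use \eqref{trace}. This gives $\T(u)=\tr_0(K_0^+(u)\bar\K_0(-u-2\eta))=\T(-u-2\eta)$.

(b) The matrix $K^-(\omega_\alpha)$ is a multiple of $\sigma^\alpha$. By \eqref{Rprop} and \eqref{per},
\[
R_{0j}(\omega_\alpha+u_j)\,\sigma_0^\alpha\,R_{0j}(\omega_\alpha-u_j)=\frac{r(\omega_\alpha-u_j)}{r(-\omega_\alpha-u_j)}\,\xi(\omega_\alpha+u_j)\,\sigma_0^\alpha.
\]
Hence, $\T(\omega_\alpha)$ is $\Lambda_0(\omega_\alpha)$ times the product of these scalars. For $\eta=\pi/3$, we have $\xi(u)=r(u)r(-u)$, which gives the stated value.

(c) By the Yang-Baxter equation, conjugation by $\check R_{i,i+1}(u_{i+1}-u_i)$ exchanges $u_i$ and $u_{i+1}$ in $\T$. This matrix is generically invertible, so we may assume $j=L$. With $\K'$ as above, $R(0)=\vt_1(2\eta)P$ and \eqref{trace} give
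\begin{equation}\label{scat}
\begin{split}
\T(u_L)&=\vt_1(2\eta)\vt_1(4\eta+2u_L)\,K_L^+(u_L)\,\K'_L(u_L),\\
\T(-u_L)&=\vt_1(2\eta)\vt_1(4\eta-2u_L)\,\K'_L(-u_L)\,K_L^+(-u_L).
\end{split}
\end{equation}
Moreover, $\K'(u)\K'(-u)=D^-(u)\prod_{k<L}\xi(u+u_k)\xi(u-u_k)$. Therefore,
\[
q_j=\xi(0)\,\psi(4\eta,2u_j)\,D^+(u_j)D^-(u_j)\prod_{k\neq j}\xi(u_j+u_k)\xi(u_j-u_k).
\]
For $\eta=\pi/3$, we have $\psi(4\eta,2u_j)=\xi(2u_j)$, and this expression is $\Delta(u_j)$.
\end{proof}

\subsection{The spectrum}

Let $\mathcal A$ be the affine space of functions $\Lambda$ such that $\Lambda(v-\eta)\in\Theta_{L+3}$ and $\Lambda(\omega_\alpha)=t_\alpha$ for $\alpha=0,\dots,3$.

\begin{proposition}\label{prop:spec}
Let $L\geqslant1$, and suppose that the $2L+4$ points $\eta+\omega_\alpha$, $\eta\pm u_j$ are pairwise inequivalent. Then the eigenvalues of $\T$ are exactly the solutions $\Lambda\in\mathcal A$ of
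\begin{equation}\label{quad}
\Lambda(u_j)\Lambda(-u_j)=q_j,\qquad j=1,\dots,L.
\end{equation}
The multiplicity of an eigenvalue equals its multiplicity as a solution.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the open set of all $(\eta,\mu^\pm,u_1,\dots,u_L)$ that satisfy the hypothesis. On $\mathcal P$, we have $\vt_1(2\eta)\neq0$, since otherwise $\eta+u_j\sim\eta-u_j$.

First, we count the solutions. The numbers $x_j=\Lambda(u_j)$ are affine coordinates on $\mathcal A$. In these coordinates, \eqref{quad} consists of $L$ quadratic equations whose coefficients are holomorphic on $\mathcal P$. A solution at infinity would be a non-zero $F$ with $F(v-\eta)\in\Theta_{L+3}$, $F(\omega_\alpha)=0$ and $F(u_j)F(-u_j)=0$ for all $\alpha,j$. Then $F(v-\eta)$ would vanish at $L+4$ inequivalent points, which is impossible. By B\'ezout's theorem, there are exactly $2^L$ solutions, counted with multiplicity. By the continuity of intersection numbers \cite[Chapter 5]{GH}, they form an unordered tuple that depends continuously on the point of $\mathcal P$.

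Second, we show that $\T$ has $2^L$ distinct eigenvalues on a dense subset of $\mathcal P$. The operator $S_j=\T(u_j)/\vt_1(2\eta)$ arises from $\T(u_j)$ when $R_{0j}(0)$ is replaced by $P_{0j}$. It is thus entire in all parameters. At $\eta=0$, we have $R(u)=\vt_1(u)$, and therefore
\[
S_j=\vt_1(2u_j)\prod_{k\neq j}\psi(u_j,u_k)\;K_j^+(u_j)K_j^-(u_j).
\]
For $\mu^+=(1,0,0,0)$, $\mu^-=(0,0,0,1)$ and generic $u_j$, this is a non-zero multiple of $\sigma_j^3$. Hence, some fixed linear combination of the $S_j$ has a simple spectrum at this point. Its discriminant is a non-zero entire function of the parameters, which proves the assertion.

By Proposition \ref{prop:fr}, every eigenvalue solves \eqref{quad}. On the dense subset, the tuple of eigenvalues thus equals the tuple of solutions. Both tuples are continuous on $\mathcal P$, so they agree everywhere.
\end{proof}

For $\eta=\pi/3$, the hypothesis holds for generic $u_1,\dots,u_L$.

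\section{The transfer-matrix eigenvalue}\label{sec:EV}

From now on, $\eta=\pi/3$. We note that $\Lambda_L(u)=\Lambda_0(u)\phi(u+\eta)$.

\subsection{The classification}

Part (a) of the next lemma is the usual parameterisation of the $K$-matrix, see \cite{NT}.

\begin{lemma}\label{lem:param}
Let $(\epsilon_0^2,\epsilon_1^2,\epsilon_2^2,\epsilon_3^2)=(1,1,-1,1)$.
\begin{enumerate}
\item[(a)] $D^\pm(u)=\prod_{l=1}^3\psi(\gamma_l,u)$ if and only if $(\mu_\alpha^\pm)^2=\epsilon_\alpha^2\prod_l\theta_\alpha(\gamma_l)^2$ for all $\alpha$.
\item[(b)] $\Lambda_0(u)=\prod_{l=1}^3\psi(\beta_l,u+\eta)$ if and only if $\mu_\alpha^+\mu_\alpha^-=\epsilon_\alpha^2\prod_l\theta_\alpha(\eta+\beta_l)\theta_\alpha(\eta-\beta_l)$ for all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the two sides belong to $\Theta_3$, as functions of $u$ and of $u+\eta$, respectively. They are therefore equal if and only if they agree at $u=\omega_0,\dots,\omega_3$. The half-period shifts of the theta functions give
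\[
\psi(\gamma,z+\omega_\alpha)=\nu_\alpha M_\alpha(z)^2\theta_\alpha(\gamma+z)\theta_\alpha(\gamma-z),\qquad k_\alpha(z+\omega_\alpha)=\kappa_\alpha M_\alpha(z)^3k_0(z).
\]
Here, $\nu=(1,1,-1,-1)$, $\kappa=(1,\ii,-\ii,1)$, $M_0=M_3=1$ and $M_1(z)=M_2(z)=e^{-\ii z-\ii\pi\tau/4}$. We have $k_\beta(\omega_\alpha)=0$ for $\beta\neq\alpha$, as well as $k_0(0)=1$ and $k_0(2\eta)=-1/2$. Hence,
\[
D^\pm(\omega_\alpha)=\nu_\alpha\epsilon_\alpha^2M_\alpha(0)^6(\mu_\alpha^\pm)^2,\qquad\Lambda_0(\omega_\alpha)=-\kappa_\alpha^2M_\alpha(\eta)^6\mu_\alpha^+\mu_\alpha^-.
\]
The comparison gives (a). It also gives (b), since $-\nu_\alpha\kappa_\alpha^2=(-1,1,-1,1)$ and $\theta_0$ is the only odd function among the $\theta_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(iii)$\Rightarrow$(i). By Proposition \ref{prop:fr}, $\Lambda_L\in\mathcal A$. By (iii), $\Lambda_L(u)\Lambda_L(-u)=\Delta(u)$, so $\Lambda_L$ solves \eqref{quad}. For generic $u_j$, Proposition \ref{prop:spec} yields $\det(\T(u)-\Lambda_L(u))=0$ for all $u$. By continuity, this identity holds for all $u_j$. The determinant is the product of the differences between the eigenvalues and $\Lambda_L$. These are entire functions, so one of them vanishes identically.

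(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Let $G(u)=\Lambda_0(u)\Lambda_0(-u)-D^+(u)D^-(u)\in\Theta_6$. Parts (b) and (c) of Proposition \ref{prop:fr}, for $L=1$ and $u_1=\omega_\alpha$, show that $G(\omega_\alpha)=0$. Hence, for any $L$, the entries of $\T(u)\T(-u)-\Delta(u)$ are elements of $\Theta_{2L+6}$ that vanish at all $\omega_\alpha$ and all $u_j$. For generic $u_j$, they thus lie in the subspace $\vt_1(2u)^2\phi(u)\,\Theta_{L+2}$. This subspace has constant dimension and depends continuously on the $u_j$. The inclusion therefore persists for $u_1=\dots=u_L=0$.

Now let $\lambda(u)r(u)^{2L}$ be an eigenvalue of the homogeneous transfer matrix. Then $\lambda(v-\eta)\in\Theta_3$, and $\lambda(\omega_\alpha)=\Lambda_0(\omega_\alpha)$ because $r(\omega_\alpha)\neq0$. Thus, $\lambda=\Lambda_0$. By the previous paragraph, $\vt_1(2u)^2\vt_1(u)^{2L}$ divides $G(u)\psi(u,\eta)^{2L}$. As $\psi(u,\eta)$ does not vanish at the half-periods, $G\in\Theta_6$ is divisible by an element of $\Theta_{L+4}$. For $L\geqslant3$, this forces $G=0$.

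(iv)$\Rightarrow$(iii). This implication and the formula for $\Lambda_0$ follow from Lemma \ref{lem:param} and
\begin{equation}\label{pair}
\psi(\beta,u+\eta)\psi(\beta,-u+\eta)=\psi(\eta+\beta,u)\psi(\eta-\beta,u).
\end{equation}

(iii)$\Rightarrow$(iv). The functions $D^\pm$ are non-zero because $\mu^\pm\neq0$. Hence, $\Lambda_0\neq0$, and we may write $\Lambda_0(u)=\rho\prod_l\psi(\beta_l,u+\eta)$ with $\rho\neq0$. By \eqref{pair}, $D^+D^-$ is $\rho^2$ times the product of the six functions $\psi(\eta\pm\beta_l,u)$. Comparing zeros, we find a partition with
\[
D^\pm(u)=(\rho^\pm)^2\prod_{\gamma\in\Gamma^\pm}\psi(\gamma,u),\qquad\rho^+\rho^-=\rho.
\]
Lemma \ref{lem:param}(a) gives \eqref{param} with factors $\epsilon_\alpha^\pm$ that may depend on the boundary. By Lemma \ref{lem:param}(b), $\epsilon_\alpha^+=\epsilon_\alpha^-$ whenever $\mu_\alpha^+\mu_\alpha^-\neq0$. In the other cases, one of the two signs is free.
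\end{proof}

\begin{corollary}\label{cor:conj}
The pairs \eqref{A} and \eqref{B} are admissible. In particular, Conjecture 5.1 of \cite{HL} holds.
\end{corollary}

\begin{proof}
In \eqref{param}, we choose $\beta_2=\beta_3=\eta+\omega_2$ for \eqref{A} and $\beta_2=\beta_3=\eta+\omega_3$ for \eqref{B}, with the respective triples
\begin{equation}\label{triples}
\Gamma^\pm=\{\eta\pm\beta,\ 2\eta+\omega_2,\ -\omega_2\},\qquad\Gamma^\pm=\{\eta\pm(\beta+\omega_1),\ 2\eta+\omega_3,\ -\omega_3\}.
\end{equation}
The half-period shifts turn \eqref{param}, normalised to $\mu_0^\pm=1$, into \eqref{A} and \eqref{B}.

The conjecture states (i) for
\[
\mu^\pm=\left(1,\ \frac{\vt_4(\eta)}{\vt_1(\eta)}\frac{2y}{1+y^2},\ 0,\ \frac{\vt_2(\eta)}{\vt_1(\eta)}\frac{1-y^2}{1+y^2}\right),\qquad y=\frac{\vt_1(t,p^2)}{\vt_4(t,p^2)},\quad t=\frac\pi6.
\]
Landen's transformation gives
\[
\frac{2y}{1+y^2}=\frac{\vt_1(t)\vt_2(0)}{\vt_4(t)\vt_3(0)}=\frac{C_2}{C_3},\qquad\frac{1-y^2}{1+y^2}=\frac{\vt_3(t)\vt_4(0)}{\vt_4(t)\vt_3(0)}=\frac{C_4}{C_3}.
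\]
This pair is thus \eqref{A} with $\beta=0$. The scalar factors by which \eqref{RK} differs from the matrices of \cite{HL} multiply $\T$ and $\Lambda_L$ alike.
\end{proof}

\subsection{The multiplicity}

We need two special values of the transfer matrix.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[(a)] Let $L\geqslant2$ and $u_2\equiv u_1+2\eta\bmod\pi$. The spectrum of the matrix $\T(u_1|u_1,\dots,u_L)$, with multiplicities, consists of zeros and of the spectrum of
\[
\prod_{j=1}^2r(u_1+u_j)r(u_1-u_j)\;\T(u_1|u_3,\dots,u_L).
\]
\item[(b)] For an admissible pair and $L=1$, the eigenvalues of the matrix $\T(u_1|u_1)$ are $r(0)r(2u_1)\Lambda_0(\pm u_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{per}, a shift of $u_2$ by $\pi$ conjugates $\T$ by $\sigma_2^3$. We may thus assume $u_2=u_1+2\eta$. From \eqref{Rprop}, we have $R_{02}(z)|s\rangle_{12}=-R_{01}(-z-2\eta)|s\rangle_{12}$. Hence,
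\[
R_{01}(z+2\eta)R_{02}(z)|s\rangle_{12}=-\xi(z+2\eta)|s\rangle_{12}=r(z+2\eta)r(z)|s\rangle_{12}.
\]
The same holds with the sites $1$ and $2$ exchanged. Both products $R_{02}R_{01}$ and $R_{01}R_{02}$ in \eqref{T} therefore act as scalars on $W=|s\rangle\otimes V^{L-2}$. It follows that $W$ is invariant, and that the restriction of $\T(u_1)$ to $W$ is the stated matrix. At $u=u_1$, the product $R_{01}(0)R_{02}(-2\eta)$ is a multiple of $|s\rangle\langle s|_{12}P_{01}$. Hence, the image of $\T(u_1)$ lies in $W$.

(b) By \eqref{scat}, $\T(u_1|u_1)=-r(0)r(2u_1)K^+(u_1)K^-(u_1)$. One eigenvalue is given by Theorem \ref{thm1}(i). The other follows from the determinant and Theorem \ref{thm1}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $m_L$ be the minimum, over all $(u,u_1,\dots,u_L)$, of the multiplicity of $\Lambda_L(u)$ as a root of the characteristic polynomial of $\T(u)$. By analyticity, it is attained at generic points, and it is the generic multiplicity of the eigenvalue $\Lambda_L$. We take generic $u,u_3,\dots,u_L$ and set $u_1=u$, $u_2=u+2\eta$. Then $\Lambda_L(u)\neq0$, and Lemma \ref{lem:red}(a) gives $m_L\leqslant m_{L-2}$. We have $m_0=1$ and $m_1\leqslant2$. By Lemma \ref{lem:red}(b), $m_1=1$ unless $\Lambda_0$ is even.

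It remains to prove $m_L\geqslant2$ if $L$ is odd and $\Lambda_0$ is even. By Proposition \ref{prop:spec}, it suffices to show that the Jacobian matrix of \eqref{quad} at $\Lambda_L$ is singular for generic $u_j$. The functions
\[
F_k(u)=\vt_1(2u)\vt_1(2u+4\eta)\frac{\phi(u+\eta)}{\psi(u+\eta,u_k)},\qquad k=1,\dots,L,
\]
form a basis of the tangent space of $\mathcal A$. In this basis, the Jacobian matrix has the entries $F_k(u_j)\Lambda_L(-u_j)+F_k(-u_j)\Lambda_L(u_j)$. Since $\Lambda_0$ is even, they equal, up to a factor that depends only on $j$,
\[
\frac{\vt_1(2x+\eta)\psi(x-\eta,y)+\vt_1(2x-\eta)\psi(x+\eta,y)}{\psi(x+\eta,y)\psi(x-\eta,y)},\qquad x=u_j,\quad y=u_k.
\]
As a function of $y$, the numerator belongs to $\Theta_1$ and vanishes at $y=x$. It is thus a function of $x$ times $\psi(x,y)$, and $\psi(x,y)$ is antisymmetric in $x,y$. The denominator is symmetric. Hence, the Jacobian matrix is a diagonal matrix times an antisymmetric matrix of odd size, and it is singular.
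\end{proof}

\section{The largest eigenvalue}\label{sec:PF}

Let $0<p<1$. We write $R(w)=\sum_\alpha W_\alpha\sigma^\alpha\otimes\sigma^\alpha$, where $W_\alpha=\frac12\vt_1(\eta)\theta_\alpha(w+\eta)/\theta_\alpha(\eta)$. The vertex weights are $W_0\pm W_3$ and $W_1\pm W_2$. On $[0,\pi/2]$, the functions $\vt_1,\vt_4$ increase and $\vt_2,\vt_3$ decrease. Hence,
\begin{equation}\label{ineq}
W_0,\,W_1>\tfrac12\vt_1(\eta)>|W_2|,\,|W_3|\qquad\text{for }0<w<\pi/3,
\end{equation}
and all vertex weights are positive in this range.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $I$ be the interval in the statement. We consider the convex set $\Omega$ of all $(w,w_1,\dots,w_L)$ with $w\in I$ and $0<w\pm w_j<\pi/3$.

First, $\T(w|w_1,\dots,w_L)$ has positive entries on $\Omega$, as in \cite[Proposition 4.2]{HL}. Indeed, each entry is a sum of non-negative terms. To find a positive term, choose the intermediate vertical spins and one horizontal spin in each of the two rows. The eight-vertex rule fixes the other spins, and all entries of $K^\pm$ are positive. By the Perron-Frobenius theorem \cite{Mey}, the spectral radius $\varrho$ is a simple eigenvalue with a positive eigenvector. Both $\varrho$ and $\Lambda_L$ are continuous eigenvalues on $\Omega$. The set where they agree is thus closed, and it is open because $\varrho$ is simple. It remains to show that this set is not empty.

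Second, we examine the point $w=\pi/6$, $w_j=(-1)^{j-1}\pi/6$ of the closure of $\Omega$. Here, Lemma \ref{lem:red}(a) applies repeatedly, with positive prefactors. Up to a common positive factor, the spectrum consists of zeros, of $\Lambda_0(\pi/6)$ and, for odd $L$, of $\Lambda_0(-\pi/6)$. The matrix $X=K^+(5\pi/6)K^-(\pi/6)$ is positive. Hence, $\Lambda_0(\pi/6)=\tr X>0$. Moreover, $X$ has real eigenvalues, so $4\det X\leqslant(\tr X)^2$. Since $D^+(\pi/6)=D^+(5\pi/6)$, Theorem \ref{thm1}(iii) gives
\[
\Lambda_0(-\pi/6)=\frac{\det X}{\tr X}\leqslant\frac14\Lambda_0(\pi/6).
\]
At this point, $\Lambda_L$ is therefore simple and is the largest real eigenvalue. By continuity, $\varrho$ is an eigenvalue there, too, and so it equals $\Lambda_L$. The simplicity implies $\varrho=\Lambda_L$ at all nearby points of $\Omega$.
\end{proof}

\paragraph{A rotated version.} The spin rotation $(\sigma^1,\sigma^2,\sigma^3)\to(\sigma^1,\sigma^3,-\sigma^2)$ exchanges $W_2$ and $W_3$. By \eqref{ineq}, the rotated vertex weights are still positive. The second step of the proof involves only spectra, traces and determinants. Hence, Theorem \ref{thm3} also holds if positivity refers to the rotated basis throughout.

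\paragraph{The pair of \cite{HL}.} For \eqref{A} with $\beta=0$, we have
\[
\frac{K^\pm(w)}{k_0(w)}=1+\mu_1\frac{\vt_1(w)}{\vt_4(w)}\sigma^1+\mu_3\frac{\vt_1(w)}{\vt_2(w)}\sigma^3,\qquad\mu_1>0.
\]
On $(0,\pi/3)\cup(2\pi/3,\pi)$, the coefficient of $\sigma^3$ has modulus at most $C_4/C_3$. This is less than one because $C_2^2+C_4^2=C_3^2$. The function $k_0$ is positive on the first interval and negative on the second. After the harmless replacement $\mu^+\to-\mu^+$, Theorem \ref{thm3} thus applies for all $0<u<\pi/3$. It extends \cite[Theorem 1.3]{HL} to the inhomogeneous model.

\begin{corollary}
Let $0<p<1$, and fix the partition and the $\epsilon_\alpha$ in \eqref{param}. For generic $\beta_1,\beta_2,\beta_3$, the eigenvalue $\Lambda_L$ of the homogeneous transfer matrix is non-degenerate.
\end{corollary}

\begin{proof}
By analyticity, one example suffices. At least one pair $\eta\pm\beta_l$ is split between $\Gamma^+$ and $\Gamma^-$. We set this $\beta_l$ to zero. We choose the other two among $\pm(\eta+\omega_2)$ so that both triples are $\{\eta,2\eta+\omega_2,-\omega_2\}$. Up to scalars and conjugation by a Pauli matrix, we obtain \eqref{A} with $\beta=0$, to which Theorem \ref{thm3} applies.
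\end{proof}

\section{The spin-chain ground states}\label{sec:GS}

In this section, $0<p<1$ and $\mu_0^\pm=1$. We prove Theorem \ref{thm4} in three steps.

\subsection{The energy}

Let $\tilde K^\pm=K^\pm/k_0$, and let $\tilde\T$ be the homogeneous transfer matrix built from them. By \cite{Skl} and \cite[Proposition 3.1]{HL}, whose proof treats the two boundaries separately,
\[
\tilde\T(0)^{-1}\tilde\T'(0)=L\frac{a'+c'}a-\frac{2b'}aH,\qquad(\tilde K^-)'(0)=-\frac{2b'}a\sum_{\alpha=1}^3h_\alpha^-\sigma^\alpha,\qquad J_3=\frac{a'-c'}{b'}.
\]
Here, the weights and their derivatives are evaluated at $u=0$. By \eqref{H}, we also have $\tilde K^+(2\eta)=1-2\sum_\alpha h_\alpha^+\sigma^\alpha/J_\alpha$. The eigenvalue of $\tilde\T$ that corresponds to $\Lambda_L$ thus has the logarithmic derivative
\[
2L\frac{a'+b'}a+\frac{4b'}a\sum_{\alpha=1}^3\frac{h_\alpha^+h_\alpha^-}{J_\alpha}
\]
at $u=0$. Since $1+J_3/2=(3+\zeta^2)/4$, every eigenvector of $\Lambda_L$ has the energy \eqref{E0}.

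\subsection{Real boundary fields}

The fields are real if and only if $\mu^\pm$ are real. By Corollary \ref{cor:conj}, \eqref{A} and \eqref{B} with real $\beta$ are real admissible pairs. We prove the converse.

Let $\wp$ be the Weierstrass function with periods $\pi,\pi\tau$, and $e_\alpha=\wp(\omega_\alpha)$, so that $e_1<e_2<e_3$. For $\alpha=1,2,3$, the ratio $\theta_\alpha^2/\vt_1^2$ is a positive multiple of $\wp-e_\alpha$. Hence, for real $\mu^\pm$, $D^\pm$ is proportional to
\[
\vt_1^6\prod_{\alpha=1}^3(\wp-e_\alpha)\Bigl(1-\sum_{\alpha=1}^3\frac{n_\alpha^2}{\wp-e_\alpha}\Bigr)
\]
with a real vector $n$. The cubic polynomial in $\wp$ is the characteristic polynomial of $\operatorname{diag}(e_1,e_2,e_3)+nn^t$. By interlacing, its roots lie in $[e_3,\infty)$, $[e_2,e_3]$ and $[e_1,e_2]$. Up to equivalence, the zeros of $D^\pm$ therefore lie on three segments:
\[
\gamma_1^\pm\in(0,\omega_3],\qquad\gamma_2^\pm\in[\omega_3,\omega_2],\qquad\gamma_3^\pm\in[\omega_1,\omega_2].
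\]

If the pair is admissible, these six points form three couples equivalent to $\{\eta+\beta_l,\eta-\beta_l\}$. The partner of a point $\gamma$ is equivalent to $\gamma+\eta$ or $\gamma-\eta$. If $\gamma_2^\pm$ were interior to its segment, its partner would lie on none of the segments. Hence, $\gamma_2^\pm\in\{\omega_2,\omega_3\}$. Partners have the same imaginary part, so an even number of the six points are real. This gives $\gamma_2^+=\gamma_2^-$.

If both equal $\omega_2$, then $\gamma_1^+$ and $\gamma_1^-$ are partners. The point $\omega_2$ is not equivalent to $\omega_2\pm\eta$, so the partners of the two points $\omega_2$ are $\gamma_3^\pm\sim2\eta+\omega_2$. Up to equivalence, we obtain the first choice in \eqref{triples}, with real $\beta$ and $\beta_2\sim\beta_3\sim\eta+\omega_2$. If both equal $\omega_3$, the same argument gives the second choice. These data and $\mu_0^\pm=1$ fix $D^\pm$ and $\Lambda_0$. By Lemma \ref{lem:param}, they fix $(\mu_\alpha^\pm)^2$ and $\mu_\alpha^+\mu_\alpha^-$, and thus the pair up to the stated sign changes.

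\subsection{The ground state}

We note that $J_1>J_2>|J_3|$, and that $h_\alpha^\pm$ is a negative multiple of $\mu_\alpha^\pm$.

\paragraph{Non-degeneracy.} Let $(\alpha,\alpha',\alpha'')$ be one of $(1,3,2)$, $(1,2,3)$, $(2,1,3)$. Suppose that $h_{\alpha''}^\pm=0$ and $h_\alpha^+h_\alpha^->0$. We rotate the axis $\alpha$ to the axis $1$ and $\alpha'$ to $3$, in such a way that the field components along the axis $1$ become negative. The off-diagonal entries of $H$ are then non-positive. Single spin flips at the ends have negative amplitudes. Flips of two neighbouring spins have the amplitudes $-(J_\alpha\pm J_{\alpha''})/2<0$. These moves connect all basis states. By the Perron-Frobenius theorem, the ground state is non-degenerate, and it is the only positive eigenvector up to scale.

This argument covers \eqref{A} for $|\beta|<\pi/3$. It covers \eqref{B} for $|\beta|<\pi/3$ with $\alpha=1$, and for $\pi/6<\beta<5\pi/6$ with $\alpha=2$. Modulo $\pi$, it thus covers \eqref{B} for all real $\beta$.

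\paragraph{Identification.} As long as the ground state is non-degenerate, the set of $\beta$ for which its energy is $E_0$ is open and closed. It therefore suffices to treat $\beta=0$. In case \eqref{A}, Theorem \ref{thm3} provides a positive eigenvector of $\Lambda_L$. It has the energy $E_0$ and must be the ground state. In case \eqref{B}, we have
\[
\tilde K^\pm(\pi/6)=\tilde K^\pm(5\pi/6)=1+n_1\sigma^1\pm n_2\sigma^2,\qquad n_1=\frac{\vt_3(0)\vt_1(\eta)}{\vt_2(0)\vt_4(\eta)},\quad n_2=\frac{\vt_4(0)\vt_2(\eta)}{\vt_2(0)\vt_4(\eta)}.
\]
The numbers $n_1,n_2$ are positive with $n_1^2+n_2^2=1$. Hence, these matrices are positive in the rotated basis of Section \ref{sec:PF}, which is the basis used above for $(1,2,3)$. The rotated version of Theorem \ref{thm3}, at $u=\pi/6$, gives the same conclusion.

\paragraph{The remaining interval.} Let $e=-(3+\zeta^2)/4$, and write $E_0=(L-1)e+\varepsilon$. The number $\varepsilon$ is the value of $E_0$ for $L=1$. Hence, $\varepsilon=\pm|h^++h^-|$, where $|\cdot|$ is the Euclidean norm. In case \eqref{A} with $\pi/3<\beta<2\pi/3$, we have $h_1^+h_1^-<0<h_3^+h_3^-$. Thus, $\varepsilon\neq0$ on this interval. By \eqref{E0}, $\varepsilon\to+\infty$ as $\beta$ decreases to $\pi/3$. It follows that $\varepsilon>0$ on the whole interval.

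On the other hand, the ground-state energy is at most $(L-1)e$ for all real fields. To see this, let $g_L$ be the ground-state energy without fields. The corresponding eigenspace is invariant under the rotations by $\pi$ about the three axes, so the boundary terms have trace zero on it. The ground-state energy with fields is therefore at most $g_L$. A chain of $n(L-1)+1$ sites splits into $n$ chains of $L$ sites that share their end sites. Hence, $ng_L\leqslant g_{n(L-1)+1}$. Case \eqref{A} with $\beta=0$ shows that $g_N=Ne+O(1)$. Letting $n\to\infty$, we obtain $g_L\leqslant(L-1)e<E_0$. This ends the proof of Theorem \ref{thm4}.\qed

\begin{corollary}\label{cor:sym}
If $K^-(u)$ and $K^+(u+2\eta)$ are symmetric matrices, then Theorem \ref{thm3} holds with positivity assumed only at $w=u$.
\end{corollary}

\begin{proof}
After normalisation, $\mu^\pm$ are real with $\mu_2^\pm=0$ and $\mu_1^\pm>0$. By Theorem \ref{thm4}, the pair is \eqref{A} with $|\beta|<\pi/3$, up to the sign of $\mu_3^\pm$. The homogeneous eigenvector of $\Lambda_L$ is the ground state of $H$, which is positive. Hence, $\Lambda_L=\varrho$ at $(u,0,\dots,0)$. The first step of the proof of Theorem \ref{thm3}, with $I=\{u\}$, extends this equality to all allowed $u_j$.
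\end{proof}

\paragraph{The XXZ limit.} As $p\to0$, family \eqref{A} tends to the XXZ chain with $J_3=-1/2$ and the diagonal fields
\[
h_3^\pm=\frac14-\frac{x^{\pm1}}2,\qquad x=\frac{\sin(\pi/3-\beta)}{\sin(\pi/3+\beta)},\qquad\text{for which}\quad\varepsilon=\frac{1-x-x^{-1}}2.
\]
In \cite{HL3}, $E_0$ was shown to be the lowest eigenvalue in one sector of magnetisation for $x>0$. Numerical evidence given there suggested that it is the lowest eigenvalue on all of $V^L$ for $x>0$, but not for $x<0$. Both statements follow from the above by continuity: the range $x>0$ is $|\beta|<\pi/3$, and $\varepsilon\geqslant3/2$ for $x<0$. The limit does not give non-degeneracy at $p=0$.

\section{Conclusion}\label{sec:concl}

We have shown that the factorised eigenvalue on the strip exists at every size precisely when $\Lambda_0(u)\Lambda_0(-u)=\det K^+(u)\det K^-(u)$, and we have solved this equation. The conjecture of \cite{HL} is one instance. The same description gives the generic multiplicity of the eigenvalue and all its Hermitian spin chains.

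Two questions remain open. For non-symmetric $K$-matrices, we do not know whether positivity at the single point $w=u$ suffices in Theorem \ref{thm3}. Furthermore, our method gives no formula for the eigenvector. It would be natural to construct it from an elliptic boundary quantum Knizhnik-Zamolodchikov system, as was done for the six-vertex model in \cite{HL3}, and to look for sum rules like those of \cite{ZJ}.

\end{document}
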